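\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dr}{D_{\mathrm r}}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{Multilevel Coded Sketching: Near-Optimal Recovery Thresholds for Approximate Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we characterize the recovery threshold of linear codes for approximate matrix multiplication, in the model introduced with CodedSketch. The inputs have $m\times p$ and $p\times n$ blocks, and each entry of the product must be estimated without bias, to relative accuracy $\epsilon$, with failure probability $\delta$. The known thresholds are $O(p\epsilon^{-2}\log(1/\delta))$, obtained by sketching, and twice the bilinear complexity of the whole block product, obtained by exact coding. We propose a one-shot scheme that combines sketches of different shapes so that their dominant errors cancel. It improves on both thresholds by polynomial factors. We also prove a converse for arbitrary decoders. Together, these show that the optimum threshold equals, up to factors logarithmic in $m$, $n$ and $1/\delta$, the largest bilinear complexity of a sub-product with at most $\epsilon^{-2}$ output blocks. When $m$ and $n$ are large, we also find the leading constant. The threshold is asymptotically between $4p-2$ and $4p$ times $\epsilon^{-2}\ln(1/\delta)$, and the constant is exactly $4p$ if the output may not depend on which workers respond.
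\end{abstract}

\section{Introduction}
Products of large matrices dominate the cost of many learning and optimization tasks, and are routinely divided among many machines. A master node that needs an answer from every worker node runs at the pace of the slowest ones, the \emph{stragglers}. Coding removes this bottleneck~\cite{lee}. A code is measured by its \emph{recovery threshold}, the number of answers that always suffices for decoding.

Suppose that the two factors are cut into $m\times p$ and $p\times n$ blocks. For exact computation, polynomial codes~\cite{poly} treat the case $p=1$, and MatDot codes~\cite{matdot} treat the case $m=n=1$. In~\cite{entangled}, the optimum threshold of linear codes is shown to lie between $R$ and $2R-1$, where $R$ is the bilinear complexity of the block product. Approximation allows further savings. In~\cite{codedsketch}, Jahani-Nezhad and Maddah-Ali combine polynomial codes with the compressed multiplication of Pagh~\cite{pagh}. For entrywise error $\epsilon$ relative to the norm of the product and failure probability $\delta$, their CodedSketch scheme has the threshold
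\begin{equation}\label{eq:cs}
\min\big\{(2p\lceil 3/\epsilon^{2}\rceil-1)(2\lceil\log(1/\delta)\rceil-1)-1,\; pmn+p-1\big\}.
\end{equation}
In~\cite{oversketch,jeong}, the error is instead measured against the norms of the two factors, which is a different guarantee. We know of no earlier converse for the problem of~\cite{codedsketch}.

Related progress has been made on a single machine. In~\cite{uw}, the variance bound of~\cite{pagh} is recovered by a random rotation followed by sampling. In~\cite{abfk}, a product with few nonzero entries is reduced to small dense rectangular products. The closest result to our upper bound is due to Bringmann, Fischer and Nakos~\cite{bfn}, who extend~\cite{abfk} to entrywise approximation, with an error that depends only on the small entries of the product. Their running time is governed by the same rectangular products that appear below. However, their algorithm is adaptive: it inspects a first sketch of the product in order to choose the second. It therefore does not give a one-shot code, in which each factor is encoded on its own.

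In this paper, we show that adaptivity is unnecessary for the guarantee of~\cite{codedsketch}, and that the resulting cost is unavoidable. Our scheme computes a few sketches of the product, all of about the same size but of different shapes, and adds them with signs. This is the combination technique for sparse grids~\cite{smolyak,gsz}, whose use in Monte Carlo estimation goes back to~\cite{mimc}; here we apply it to sketching matrices. Each sketch is a dense block product, so it can be computed by a fast bilinear algorithm and protected by the code of~\cite{entangled}. Our converse uses Gaussian inputs, as do the lower bounds for linear sketches in~\cite{minton,lnw}. It then converts the number of useful measurements into a number of workers. For the leading constant, this conversion is an inequality in the spirit of Kneser's theorem for products of codes~\cite{mz}.

\textit{Notation}: We write $[n]=\{1,\dots,n\}$. The vector $e_i$ is the $i$th standard unit vector, $\|\cdot\|_F$ is the Frobenius norm, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The function $\bar\Phi$ is the upper tail of the standard Gaussian distribution. A scalar matrix multiplying a block matrix acts on its block rows or block columns.

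\section{Problem Formulation, Notation and Preliminaries}
\subsection{Preliminaries}
\begin{definition}[Bilinear Complexity]
$R(a,p,b)$ is the least number of products, each of a real linear form in $A\in\R^{a\times p}$ and a real linear form in $B\in\R^{p\times b}$, whose span contains every entry of $AB$.
\end{definition}
Such identities remain valid when the entries are blocks. The function $R$ is nondecreasing and satisfies
\begin{equation}\label{eq:R}
R(a,p,b)\le apb,\qquad R(1,p,b)=R(b,p,1)=pb,\qquad R(ia,p,jb)\le ij\,R(a,p,b).
\end{equation}
The exponent $\omega(u,v,w)=\lim_{x\to\infty}\log_x R(\lceil x^u\rceil,\lceil x^v\rceil,\lceil x^w\rceil)$ is continuous, nondecreasing, convex, and symmetric in its arguments~\cite{lr}.

\begin{definition}
A random vector $x$ is \emph{subgaussian} if $\mathbf{E}\,e^{\langle\theta,x\rangle}\le e^{\|\theta\|^2/2}$ for all $\theta$.
\end{definition}
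The next lemma is a form of Bernstein's inequality. It is proved in Appendix~\ref{app:tail}.
\begin{lemma}\label{lem:tail}
Let $x$ and $y$ be independent subgaussian vectors, and let $\xi=c^Tx+c'^Ty+x^TWy$ with $\|c\|^2+\|c'\|^2+\|W\|_F^2\le\sigma^2$. The average $\bar\xi$ of $d$ independent copies of $\xi$ satisfies
\[
\mathbf{P}\big[|\bar\xi|>\epsilon\big]\le 2\exp\Big(-\frac{d\epsilon^2}{2\sigma(\sigma+\epsilon)}\Big).
\]
\end{lemma}

\subsection{Problem Formulation}
The master node holds $\bA\in\R^{r\times s}$ and $\bB\in\R^{s\times t}$, cut into $m\times p$ and $p\times n$ blocks of equal size, and wants to approximate $\bC=\bA\bB$. A random seed, independent of the inputs, determines for each worker $w\in[N]$ a linear form $f_w$ on $\R^{m\times p}$ and a linear form $g_w$ on $\R^{p\times n}$. Applied to the blocks, these forms give two coded blocks $f_w(\bA)$ and $g_w(\bB)$, and worker $w$ returns their product. For each set $\cK$ of $K$ workers, an arbitrary measurable decoder maps the seed and the answers of $\cK$ to an estimate $\tilde\bC^{\cK}$.

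Fix a position inside a block of $\bC$. The entries in this position of all the blocks form an $m\times n$ matrix $X$, which we call a \emph{slice}. Let $\tilde X^{\cK}$ be the same slice of $\tilde\bC^{\cK}$. Following~\cite{codedsketch}, we require two properties for all inputs:
\begin{enumerate}
\item Unbiasedness: $\mathbf{E}[\tilde\bC^{\cK}]=\bC$ for every $\cK$.
\item $(\epsilon,\delta)$-accuracy: for every slice and every $(i,l)\in[m]\times[n]$,
\begin{equation}\label{eq:acc}
\mathbf{P}\big[\,|\tilde X^{\cK}_{il}-X_{il}|>\epsilon\|X\|_F\ \text{for some }\cK\,\big]\le\delta.
\end{equation}
\end{enumerate}
A scheme is \emph{consistent} if, for every seed and every input, $\tilde\bC^{\cK}$ is the same for all $\cK$. CodedSketch and our scheme are both consistent.

\begin{definition}
The optimum recovery threshold $N^*=N^*(\epsilon,\delta,p,m,n)$ is the least $K$ for which such a scheme exists for all matrix sizes and all $N\ge K$. Restricting to consistent schemes defines $N^*_{\mathrm c}\ge N^*$.
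\end{definition}

\begin{remark}
We take the encoders to be linear in the blocks, as in~\cite{entangled}. Without some restriction, one worker suffices. Indeed, encode $\bA$ injectively as $e^{x}$, where $x\in[0,1)$ has decimal digits $0$ or $1$ in the even places and $0$ elsewhere. Encode $\bB$ as $e^y$ using the odd places. Then $e^{x+y}$ determines both inputs. Also, the inequality inside~\eqref{eq:acc} is strict so that the condition can be met when $X=0$.
\end{remark}

\section{Main Results}
Throughout, let
\[
k=\epsilon^{-2}\ln(1/\delta),\qquad L=1+\lceil\log_2\min\{m,n\}\rceil,\qquad
M(y)=\max\{R(a,p,b): a\in[m],\ b\in[n],\ ab\le y\}.
\]
\begin{theorem}\label{th:all}
For all $p,m,n$ and all $0<\epsilon,\delta\le 1/20$,
\begin{equation}\label{eq:main}
2^{-12}M(k)\le N^*\le N^*_{\mathrm c}\le\min\Big\{2p\Big\lceil\frac{2(1+\epsilon)}{\epsilon^{2}}\ln\frac2\delta\Big\rceil-1,\ \ 72L^2\ln\frac2\delta\cdot M(\epsilon^{-2}),\ \ 2R(m,p,n)-1\Big\}.
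\end{equation}
\end{theorem}
The upper bound is proved in Section~\ref{sec:scheme} and the lower bound in Section~\ref{sec:converse}.

\begin{remark}
The third term is the exact code of~\cite{entangled}. The other two are achieved by the proposed scheme. Since $M(\epsilon^{-2})\le M(k)$, the two sides of~\eqref{eq:main} always agree within a factor $O(L^2\ln(1/\delta))$. They agree within an absolute constant in two ranges. If $k\le\max\{m,n\}$, then $M(k)=p\lfloor k\rfloor$ by~\eqref{eq:R}, so $N^*=\Theta(pk)$. If $k\ge mn$, then $N^*=\Theta(R(m,p,n))$, so approximation saves at most a constant factor.
\end{remark}

\begin{remark}
The lower bound in Theorem~\ref{th:all} uses neither unbiasedness nor the presence of stragglers. It holds even if~\eqref{eq:acc} is required for only one fixed set $\cK$.
\end{remark}

\begin{corollary}\label{cor:exp}
Fix $0\le\mu\le\nu$, $\pi\ge0$ and $\kappa>0$. Let $m=\lceil x^\mu\rceil$, $n=\lceil x^\nu\rceil$, $p=\lceil x^\pi\rceil$ and $\epsilon^{-2}=x^\kappa$, and let $\delta\le1/20$ satisfy $\ln(1/\delta)=x^{o(1)}$. Then, as $x\to\infty$,
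\[
N^*=x^{\omega(\alpha,\pi,\beta)+o(1)},\qquad\text{where }\beta=\min\{\kappa,\nu\}\text{ and }\alpha=\min\{\mu,\kappa-\beta\}.
\]
\end{corollary}

\begin{remark}
Take $m=n=p=x$ and $1<\kappa<2$. The better of~\eqref{eq:cs} and the exact code gives the exponent $\min\{1+\kappa,9/4\}$, using the bound $\omega(1,1,1)\le9/4$ of~\cite{openai}. By Corollary~\ref{cor:exp}, the true exponent is $\omega(1,1,\kappa-1)$. By~\cite[Corollary~1.2]{uznanski}, this equals $2$ for $\kappa\le3/2$ and is at most $\kappa+\frac1{4(\kappa-1)}$ for $\kappa\ge3/2$. The improvement is thus polynomial throughout $1<\kappa<2$.

The factor $p$ in~\eqref{eq:cs} can even disappear. By~\cite[Theorem~1.1]{uznanski}, $\omega(\frac12,\frac13,1)=\frac32$. Hence for $m=n=x$, $p=\lceil x^{1/3}\rceil$ and $\epsilon^{-2}=x^{3/2}$ we have $N^*=x^{3/2+o(1)}$, whereas the earlier schemes need at least $x^{11/6}$ workers.
\end{remark}

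The second theorem concerns the range for which CodedSketch was designed, where the sketch is much smaller than $m$ and $n$.
\begin{theorem}\label{th:sharp}
Let $\epsilon,\delta\to0$ and $\min\{m,n\}/k\to\infty$, with $p$ arbitrary. Then
\[
(1-o(1))(4p-2)\,k\ \le\ N^*\ \le\ N^*_{\mathrm c}\ =\ (1+o(1))\,4p\,k .
\]
In particular, $N^*\sim4p\,\epsilon^{-2}\ln(1/\delta)$ if also $p\to\infty$.
\end{theorem}
The proof is given in Section~\ref{sec:converse}. For comparison, the first term of~\eqref{eq:cs} is asymptotic to $12p\,\epsilon^{-2}\log(1/\delta)$.

\section{The Proposed Scheme}\label{sec:scheme}
\subsection{Motivating Example}
Let $S$ and $T$ be normalized random sign matrices with $a$ and $b$ rows. From the sketch $(S\bA)(\bB T^T)$, the master can form the unbiased estimate $S^TS\,X\,T^TT$ of each slice $X$. Writing $S^TS=I+E$ and $T^TT=I+F$, the error is
\[
EX+XF+EXF.
\]
For $\|X\|_F=1$, the entries of these three terms have variances of at most $1/a$, $1/b$ and $1/(ab)$. The last term would allow $ab\approx\epsilon^{-2}$. The first two force each of $a$ and $b$ to be that large, unless the corresponding side is left uncompressed.

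We cancel the first two terms by using several shapes. Let $m=n=8$. Let $P_1,P_2$ be matrices of the form $S^TS$ with $a=2,4$, and let $Q_1,Q_2$ be matrices of the form $T^TT$ with $b=2,4$. Consider
\[
\hat X=P_1X+P_2XQ_2+XQ_1-P_1XQ_2-P_2XQ_1 .
\]
The five sketches have shapes $2\times8$, $4\times4$, $8\times2$, $2\times4$ and $4\times2$. With $P_j=I+E_j$ and $Q_j=I+F_j$, we get
\[
\hat X-X=E_2XF_2-E_1XF_2-E_2XF_1 .
\]
Only terms of the third kind remain, so the variance is now governed by the number of blocks in a sketch.

\subsection{General Multilevel Design}
Let $\bar m=\lceil\log_2m\rceil$ and $\bar n=\lceil\log_2n\rceil$. The scheme has two integer parameters, a level $J$ with $0\le J\le\bar m+\bar n$ and a number of repetitions $d\ge1$. Put
\[
j_0=\max\{0,J-\bar n\},\qquad j_1=\min\{J,\bar m\},\qquad L_J=j_1-j_0+1,
\]
so that $1\le L_J\le L$. Define
\[
\mathcal I_+=\{(j,J-j):j_0\le j\le j_1\},\qquad \mathcal I_-=\{(j,J-1-j):j_0\le j<j_1\}.
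\]
\begin{itemize}
\item \textit{\textbf{Step 1:}} For $0\le j<\bar m$, the master draws a $2^j\times m$ matrix $S_j$ with independent uniform entries $\pm2^{-j/2}$, and it sets $S_{\bar m}=I_m$. It draws $T_0,\dots,T_{\bar n}$ in the same way, with $n$ in place of $m$. All these matrices are independent, and the whole draw is repeated independently $d$ times.

\item \textit{\textbf{Step 2:}} For each repetition and each $(j,j')\in\mathcal I_+\cup\mathcal I_-$, consider the sketch $(S_j\bA)(\bB T_{j'}^T)$. It is a product of $a\times p$ and $p\times b$ block matrices with $a\le m$, $b\le n$ and $ab\le2^J$. The master expands it by an optimal bilinear algorithm. This gives a list of
\begin{equation}\label{eq:rho}
\rho= d\,(2L_J-1)\,M(2^J)
\end{equation}
products $\mathbf U_i\mathbf W_i$, after padding with zeros if necessary. Each $\mathbf U_i$ is a linear combination of blocks of $\bA$, and each $\mathbf W_i$ is a linear combination of blocks of $\bB$.

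\item \textit{\textbf{Step 3:}} As in~\cite{entangled}, let $\mathbf U(z)$ and $\mathbf W(z)$ be the matrix polynomials of degree less than $\rho$ with $\mathbf U(i)=\mathbf U_i$ and $\mathbf W(i)=\mathbf W_i$ for $i\in[\rho]$. Worker $w$ receives $\mathbf U(\theta_w)$ and $\mathbf W(\theta_w)$, where the $\theta_w$ are distinct real numbers, and returns their product.

\item \textit{\textbf{Step 4:}} From any $2\rho-1$ answers, the master interpolates $\mathbf U(z)\mathbf W(z)$. It thereby obtains all the products $\mathbf U_i\mathbf W_i$, and hence all the sketches $S_j\bC T_{j'}^T$.

\item \textit{\textbf{Step 5:}} With $P_j=S_j^TS_j$ and $Q_j=T_j^TT_j$, the master outputs the average over the $d$ repetitions of
\begin{equation}\label{eq:comb}
\hat\bC=\sum_{(j,j')\in\mathcal I_+}P_j\,\bC\,Q_{j'}-\sum_{(j,j')\in\mathcal I_-}P_j\,\bC\,Q_{j'}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:scheme}
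The scheme is consistent and unbiased. With $\sigma^2=(3L_J-2)2^{-J}$, it is $(\epsilon,\delta)$-accurate whenever
\[
d\ge2\sigma(\sigma+\epsilon)\,\epsilon^{-2}\ln(2/\delta).
\]
\end{lemma}
\begin{proof}
Consistency follows from Step~4. Formula~\eqref{eq:comb} acts on each slice $X$ separately and linearly. A zero slice is therefore recovered exactly, and otherwise we may assume $\|X\|_F=1$. Write $P_j=I+E_j$ and $Q_j=I+F_j$. The terms containing only one of $E_j$ and $F_{j'}$ telescope, leaving
\begin{equation}\label{eq:err}
\hat X-X=E_{j_1}X+XF_{J-j_0}+\sum_{\mathcal I_+}E_jXF_{j'}-\sum_{\mathcal I_-}E_jXF_{j'} .
\end{equation}
The matrices $E_j$ and $F_{j'}$ are independent and have mean zero, which proves unbiasedness.

Fix an entry $(i,l)$, and put $x_j=2^{j/2}E_je_i$ and $y_j=2^{j/2}F_je_l$. We have $x_{\bar m}=0$. For $j<\bar m$, coordinate $i$ of $x_j$ is zero, and the other coordinates are independent, each being $2^{-j/2}$ times a sum of $2^j$ independent uniform signs. The same holds for $y_j$, with $l$ and $\bar n$ in place of $i$ and $\bar m$. Hence the stacked vectors $x=(x_j)_j$ and $y=(y_j)_j$ are independent and subgaussian.

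Either $j_1=J$ or $x_{j_1}=0$. Likewise, either $j_0=0$ or $y_{J-j_0}=0$. So entry $(i,l)$ of~\eqref{eq:err} equals
\[
2^{-J/2}\Big(c^Tx_{j_1}+c'^Ty_{J-j_0}+\sum_{\mathcal I_+}x_j^TX^\circ y_{j'}-\sqrt2\sum_{\mathcal I_-}x_j^TX^\circ y_{j'}\Big).
\]
Here $c$ and $c'$ are column $l$ and row $i$ of $X$ with the entry $X_{il}$ set to zero, and $X^\circ$ is $X$ with that row and column set to zero. These are disjoint parts of $X$, so $\|c\|^2+\|c'\|^2+\|X^\circ\|_F^2\le1$. The pairs $(j,j')$ are distinct, so the squares of all the coefficients sum to
\[
2^{-J}\big(\|c\|^2+\|c'\|^2+(3L_J-2)\|X^\circ\|_F^2\big)\le\sigma^2 .
\]
Lemma~\ref{lem:tail} now gives~\eqref{eq:acc}.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem~\ref{th:all}}]
Steps~3 and~4, applied to an optimal algorithm for $\bA\bB$ itself, give the third term.

For the first term, take $J=0$, in which case the sketch is the classical product-of-signs sketch~\cite{im}. Then $L_J=1$, $\sigma=1$ and $M(1)=p$. By Lemma~\ref{lem:scheme}, $d=\lceil2(1+\epsilon)\epsilon^{-2}\ln(2/\delta)\rceil$ suffices, and the threshold is $2pd-1$.

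For the second term, take $J=\lfloor\log_2\epsilon^{-2}\rfloor$. If $J>\bar m+\bar n$, then $M(\epsilon^{-2})=R(m,p,n)$ and the third term is already smaller. Otherwise, $\sigma^2\le(6L-4)\epsilon^2$, so
\[
2\sigma(\sigma+\epsilon)\le3\sigma^2+\epsilon^2\le(18L-11)\epsilon^2 .
\]
Thus $d=\lfloor18L\ln(2/\delta)\rfloor$ suffices. By~\eqref{eq:rho}, $2\rho-1\le72L^2\ln(2/\delta)M(\epsilon^{-2})$.
\end{proof}

\subsection{Complexity Analysis}
\textbf{Encoding and Decoding Complexity:} Given the seed and the responding set, both maps are linear in the blocks, with coefficients that do not depend on $r,s,t$. Once these coefficients are computed, encoding takes $O(N(rs+st))$ operations and decoding takes $O(Krt)$ operations.

\textbf{Computation and Communication at Each Worker Node:} A worker receives one $\frac rm\times\frac sp$ matrix and one $\frac sp\times\frac tn$ matrix, and returns their product, in a single round. These loads are the same as in CodedSketch.

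\section{The Converse}\label{sec:converse}
Let $\cA=\R^{m\times p}$ and $\cB=\R^{p\times n}$. Let $\tau:\cA\otimes\cB\to\R^{m\times n}$ be the linear map with $\tau(A\otimes B)=AB$, and let $\phi_w=f_w\otimes g_w$. For a set $\cS$ of workers, define
\[
Z_{\cS}=\operatorname{span}\{\phi_w:w\in\cS\},\qquad
V_{\cS}=\{v\in\R^{m\times n}:\langle v,\tau(\cdot)\rangle\in Z_{\cS}\}.
\]
Thus $V_{\cS}$ is the space of linear measurements of the product that $\cS$ can compute. Let $Z_{\cS}^\perp$ be the common kernel of the $\phi_w$ with $w\in\cS$. The annihilator of $\tau(Z_{\cS}^\perp)$ is $V_{\cS}$, so
\begin{equation}\label{eq:perp}
\tau(Z_{\cS}^\perp)=V_{\cS}^\perp .
\end{equation}

We use inputs of size $r=m$, $s=p^2m$, $t=n$, so that $\bC$ is its own only slice, which we write as $C$. Let the blocks of $\bA$ be the $pm$ unit row vectors of $\R^{pm}$. The products of a block of $\bA$ with a block of $\bB$ then form an array $G\in\cA\otimes\cB$, whose entries are exactly the entries of $\bB$. Hence $G$ is arbitrary, worker $w$ returns $\phi_w(G)$, and $C=\tau(G)$.

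Let $\cS$ depend measurably on the seed. Call $\cS$ \emph{sufficient} if some estimate $\tilde C$, a function of the seed and of $G$ modulo $Z_{\cS}^\perp$, satisfies $\mathbf P[|\tilde C_e-C_e|>\epsilon\|C\|_F]\le\delta$ for every $G$ and every position $e$. By~\eqref{eq:acc}, any choice of $K$ workers is sufficient.

\subsection{Counting Measurements}
\begin{lemma}\label{lem:gauss}
Let $\cS$ be sufficient, and let $\cP\subseteq[m]\times[n]$ be a set of $u\ge1$ positions. Let $V\subseteq\R^{\cP}$ consist of the restrictions to $\cP$ of the elements of $V_{\cS}$, and let $\bar D=\mathbf E[\dim V]$.
\begin{enumerate}
\item[(a)] If $\epsilon,\delta\le1/20$ and $u<k/32$, then $\bar D>u/4$.
\item[(b)] If $\epsilon,\delta\to0$ and $u/k\to\infty$, then $\bar D\ge(2-o(1))k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell=\ln(1/\delta)$. We first show that for all $z\ge1$ and $0<\eta<1$,
\begin{equation}\label{eq:key}
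\Big(1-\frac{\bar D}{\eta u}\Big)\bar\Phi(y)\le\delta,\qquad\text{where}\quad
y=\epsilon\theta\sqrt{\frac1z+\frac{\eta}{1-\eta}},\quad \theta=\sqrt{u-1+z}+\sqrt{2z\ell}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^{\cP}$ onto $V$. Its trace is $\dim V$, so some fixed $e\in\cP$ has $\mathbf E[\Pi_{ee}]\le\bar D/u$. By Markov's inequality, the event $\Pi_{ee}\le\eta$ has probability at least $1-\bar D/(\eta u)$.

Independently of the seed, draw $C$ supported on $\cP$ with independent centered Gaussian entries, of variance $z$ at $e$ and of variance $1$ elsewhere. Let $\iota$ be a fixed linear right inverse of $\tau$. Put $G=\iota(C)+\varsigma G_0$, where $\varsigma>0$ and $G_0$ is an independent standard Gaussian vector in $\ker\tau$. The norm $\|C\|_F$ has mean at most $\sqrt{u-1+z}$ and is a $\sqrt z$-Lipschitz function of standard Gaussian variables. Gaussian concentration gives $\mathbf P[\|C\|_F>\theta]\le\delta$, and therefore
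\begin{equation}\label{eq:2delta}
\mathbf P[|\tilde C_e-C_e|>\epsilon\theta]\le2\delta .
\end{equation}

Now fix a seed with $\Pi_{ee}\le\eta$. Let $h$ be column $e$ of $(I-\Pi)/(1-\Pi_{ee})$, extended by zero outside $\cP$. Then
\[
h\in V_{\cS}^\perp,\qquad h_e=1,\qquad \sum_{e'\ne e}h_{e'}^2=\frac{\Pi_{ee}}{1-\Pi_{ee}}\le\frac\eta{1-\eta}.
\]
By~\eqref{eq:perp}, there is $H_0\in\ker\tau$ such that $H=\iota(h)+H_0$ lies in $Z_{\cS}^\perp$; take the one of least norm. Condition on the line $G+\R H$. The estimate $\tilde C_e$ is constant on this line, while $C_e$ is Gaussian with inverse variance
\[
\Gamma=\frac1z+\sum_{e'\ne e}h_{e'}^2+\frac{\|H_0\|^2}{\varsigma^2}.
\]
Among intervals of a given length, the one centered at the mean has the largest Gaussian measure. So the conditional probability of the event in~\eqref{eq:2delta} is at least $2\bar\Phi(\epsilon\theta\sqrt\Gamma)$. Averaging over seeds and letting $\varsigma\to\infty$ proves~\eqref{eq:key}, by monotone convergence.

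(a) Suppose that $\bar D\le u/4$, and take $z=1$ and $\eta=1/2$. Then~\eqref{eq:key} gives $\bar\Phi(y)\le2\delta$, where
\[
y=\sqrt2\,\epsilon(\sqrt u+\sqrt{2\ell})\le\Big(\frac14+\frac1{10}\Big)\sqrt\ell<\frac{\sqrt\ell}2 .
\]
But the standard bound $\bar\Phi(y)\ge\frac14e^{-y^2}$ gives $\bar\Phi(y)\ge\frac14\delta^{1/4}$, which exceeds $2\delta$ because $\delta<1/16$.

(b) Suppose that $\bar D\le\gamma k$ along a sequence, for a constant $0<\gamma<2$. Fix $\gamma'\in(\gamma,2)$, and take $\eta=\gamma'k/u$ and $z=u/(\epsilon k)$. Then $\eta\to0$ and $z\ell=\epsilon u$, so $\theta^2=(1+o(1))u$ and
\[
y^2=(1+o(1))\,\epsilon^2(\epsilon k+\gamma'k)=(\gamma'+o(1))\,\ell .
\]
Hence $\bar\Phi(y)=\delta^{\gamma'/2+o(1)}$. This contradicts~\eqref{eq:key}, which gives $(1-\gamma/\gamma')\bar\Phi(y)\le\delta$.
\end{proof}

\subsection{Counting Workers}
\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{th:all}}]
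Fix any set $\cK$ of $K$ workers, and let $a\in[m]$ and $b\in[n]$ satisfy $ab\le k$. We may assume $a\le b$, since the other case follows by exchanging rows and columns. Put $b'=\lceil b/64\rceil$. If $b>64$, then $ab'<ab/32\le k/32$. If $b\le64$, then $ab'=a\le\sqrt k<k/32$, because $k\ge400\ln20>1024$. So Lemma~\ref{lem:gauss}(a) applies to $\cP=[a]\times[b']$, and we can fix a seed with $\dim V>ab'/4$.

Let $V_i\subseteq\R^{b'}$ consist of the $i$th rows of those elements of $V$ whose first $i-1$ rows vanish. Then $\sum_i\dim V_i=\dim V$. Hence the set $\mathcal J=\{i:\dim V_i\ge b'/8\}$ satisfies $|\mathcal J|b'+ab'/8>ab'/4$, that is, $|\mathcal J|>a/8$.

Put $b''=\lceil b'/8\rceil\ge b/512$. A generic $b'\times b''$ matrix $Y$ satisfies $V_iY=\R^{b''}$ for all $i\in\mathcal J$. By triangularity, the map sending $v\in V$ to the rows of $vY$ indexed by $\mathcal J$ is onto $\R^{\mathcal J\times b''}$.

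Now take $A\in\cA$ supported on the rows in $\mathcal J$, and take $B=B'Y^T$ padded with zero columns, where $B'\in\R^{p\times b''}$. For $v\in V_{\cK}$, the value $\langle v,AB\rangle$ is the inner product of $AB'$ with $v|_{\cP}Y$ over the rows in $\mathcal J$. It follows that every entry of $AB'$ is a fixed linear combination of the $K$ products $f_w(A)g_w(B)$. By~\eqref{eq:R},
\[
K\ge R(|\mathcal J|,p,b'')\ge\frac{R(a,p,b)}{8\cdot512}. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:exp}}]
By Theorem~\ref{th:all}, $N^*=x^{o(1)}M(x^\kappa)$. Cover the possible exponents of $a$ and $b$ by a fine finite grid. By the monotonicity of $R$ and the continuity of $\omega$, the exponent of $M(x^\kappa)$ is the maximum of $\omega(u,\pi,w)$ over $0\le u\le\mu$, $0\le w\le\nu$ and $u+w\le\kappa$. The point $(\alpha,\beta)$ satisfies these constraints.

If $\kappa\ge\mu+\nu$, then $(\alpha,\beta)=(\mu,\nu)$, and monotonicity finishes the proof. Otherwise $\alpha+\beta=\kappa$, and by monotonicity we may assume $u+w=\kappa$. Since $u,w\le\beta$, the point $(u,w)$ lies on the segment from $(\alpha,\beta)$ to $(\beta,\alpha)$. Convexity and symmetry give $\omega(u,\pi,w)\le\omega(\alpha,\pi,\beta)$.
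\end{proof}

For the leading constant, let $\Dr(\cS)$ be the dimension of the space of first rows of elements of $V_{\cS}$, and let $\Dc(\cS)$ be the same for first columns. The next lemma holds over any field.

\begin{lemma}\label{lem:inj}
There is a space $\mathcal X$ of column vectors, of dimension $\Dc(\cS)$, such that the forms $f_w$, $w\in\cS$, do not all vanish on any nonzero matrix with columns in $\mathcal X$. In particular, they span a space of dimension at least $p\Dc(\cS)$. The same holds for the forms $g_w$ and matrices with rows in a space $\mathcal Y$ of dimension $\Dr(\cS)$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be a complement of the annihilator of the first columns of $V_{\cS}$. Suppose that $A$ has a nonzero column $x\in\mathcal X$. Choose $B$ with $AB=xe_1^T$. Then $\langle v,AB\rangle\ne0$ for some $v\in V_{\cS}$, so $f_w(A)g_w(B)\ne0$ for some $w\in\cS$. The argument for rows is symmetric.
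\end{proof}

The next lemma expresses the cost of stragglers. It is proved in Appendix~\ref{app:strag}.
\begin{lemma}\label{lem:strag}
For all $m,n,p,K$ there is $N_0$ such that any $N_0$ workers, with arbitrary forms $f_w$ and $g_w$, include a set $\cK$ of size $K$ with
\begin{equation}\label{eq:strag}
K\ge\big(p-\tfrac12\big)\big(\Dr(\cK)+\Dc(\cK)\big).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:sharp}}]
The first upper bound in~\eqref{eq:main} is $(1+o(1))4pk$. For the lower bounds, apply Lemma~\ref{lem:gauss}(b) to the first row and to the first column. This shows that every sufficient $\cS$ satisfies
\begin{equation}\label{eq:4k}
\mathbf E[\Dr(\cS)+\Dc(\cS)]\ge(4-o(1))k .
\end{equation}

For a general scheme, take $N\ge N_0$. For each seed, let $\cK$ be the lexicographically first set satisfying~\eqref{eq:strag}. This set is sufficient, so~\eqref{eq:4k} gives $K\ge(1-o(1))(4p-2)k$.

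For a consistent scheme, take $N=K+1$. The output is invariant under translation of $G$ by $Z_{\cK}^\perp$ for every $\cK$. It is therefore invariant under the sum of these spaces, which is the common kernel of $Z=\bigcap_{\cK}Z_{\cK}$. Let $\cS$ be the set of workers that occur in some linear relation among $\phi_1,\dots,\phi_N$. If $w\notin\cS$, then the coefficient of $\phi_w$ in an element of $Z_{[N]}$ is uniquely determined, and it is zero for elements of $Z\subseteq Z_{[N]\setminus\{w\}}$. Thus $Z\subseteq Z_{\cS}$, and $\cS$ is sufficient.

A generic relation has the form $\sum_{w\in\cS}\lambda_wf_w\otimes g_w=0$ with every $\lambda_w\ne0$. By Sylvester's rank inequality, the ranks of $\{f_w\}_{w\in\cS}$ and $\{g_w\}_{w\in\cS}$ sum to at most $|\cS|\le K+1$. Lemma~\ref{lem:inj} then gives $p(\Dr(\cS)+\Dc(\cS))\le K+1$, and~\eqref{eq:4k} gives $K\ge(1-o(1))4pk$.
\end{proof}

\section{Conclusion}
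We gave a multilevel sketching code and a converse, which together determine the recovery threshold of approximate matrix multiplication for linear encoders up to a factor $O(L^2\ln(1/\delta))$. The gap is a constant when $k\le\max\{m,n\}$ or $k\ge mn$, and the leading constant is found when $m,n\gg k$.

Two gaps remain. For $\max\{m,n\}<k<mn$, we have neither proved nor disproved that $N^*=\Theta(M(k))$, and the factor $\ln(1/\delta)$ in the gap matters when $\delta$ is exponentially small. For fixed $p$ and schemes that need not be consistent, we have located the leading constant only between $4p-2$ and $4p$.

\appendices
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Let $|\lambda|\sigma<1$. For fixed $y$, the variable $\xi$ is affine in $x$. Replacing $x$ by a standard Gaussian vector therefore does not decrease $\mathbf E\,e^{\lambda\xi}$, and the same is then true of $y$. Pad $W$ with zeros to make it square, and take its singular value decomposition. In the Gaussian case, $\xi$ becomes a sum of independent terms $\xi_i=c_ix_i+c_i'y_i+s_ix_iy_i$, with $0\le s_i\le\sigma$ and $\sum_i(c_i^2+c_i'^2+s_i^2)\le\sigma^2$. A Gaussian integral gives
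\[
\ln\mathbf E\,e^{\lambda\xi_i}=-\frac12\ln(1-\lambda^2s_i^2)+\frac{\lambda^2(c_i^2+c_i'^2+2\lambda s_ic_ic_i')}{2(1-\lambda^2s_i^2)}
\le\frac{\lambda^2(s_i^2+c_i^2+c_i'^2)}{2(1-|\lambda|s_i)} .
\]
Hence $\ln\mathbf E\,e^{\lambda\xi}\le\lambda^2\sigma^2/(2(1-|\lambda|\sigma))$. Chernoff's bound with $\lambda=\pm\epsilon/(\sigma^2+\sigma\epsilon)$ proves the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:strag}}\label{app:strag}
\textit{Passing to infinitely many workers.} For a fixed $\cK$, inequality~\eqref{eq:strag} is a first-order statement, in the language of fields, about the coefficients of the forms. Suppose that no $N_0$ exists. By the compactness theorem, there are an infinite field $\Bbbk$ and a sequence $(f_w,g_w)_{w\in\mathbb N}$ of forms over $\Bbbk$ for which every $K$-set violates~\eqref{eq:strag}. We derive a contradiction. All spaces below are over $\Bbbk$.

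Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$, and let $\mathbb F=\Bbbk^{\mathbb N}/\mathcal U$. This is a field containing $\Bbbk$. Every element of $\mathbb F\setminus\Bbbk$ is transcendental over $\Bbbk$, because a sequence with finitely many values is constant on a set in $\mathcal U$. The sequences of forms define linear maps $f:\cA\to\mathbb F$, $g:\cB\to\mathbb F$ and $\phi:\cA\otimes\cB\to\mathbb F$, with $\phi(A\otimes B)=f(A)g(B)$. Let $\mathcal W$ be the set of $w$ for which $f_w$, $g_w$ and $\phi_w$ vanish on $\ker f$, $\ker g$ and $\ker\phi$, respectively. These kernels have finite bases, so $\mathcal W\in\mathcal U$. Consequently $\mathcal W$ is infinite, and $\bigcap_{w\in\mathcal W}\ker\phi_w=\ker\phi$.

\textit{Choosing the set.} Let $\varrho=\dim\phi(\ker\tau)$. The restrictions to $\ker\tau$ of the $\phi_w$, $w\in\mathcal W$, span a space of dimension $\varrho$. Choose $\cK\subseteq\mathcal W$ of size $K$ for which these restrictions span a space of dimension $\min\{K,\varrho\}$. Since $V_{\cK}$ is isomorphic to the space of elements of $Z_{\cK}$ that vanish on $\ker\tau$,
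\[
\dim V_{\cK}\le K-\min\{K,\varrho\}.
\]
Write $\Dr=\Dr(\cK)$ and $\Dc=\Dc(\cK)$. If either is zero, then~\eqref{eq:strag} follows from Lemma~\ref{lem:inj}. So assume that both are positive. Then $V_{\cK}\ne0$, and
\begin{equation}\label{eq:Krho}
K\ge\varrho+\dim V_{\cK}\ge\varrho+\tfrac12(\Dr+\Dc).
\end{equation}
It remains to prove that $\varrho\ge(p-1)(\Dr+\Dc)$.

Take $\mathcal X$ and $\mathcal Y$ from Lemma~\ref{lem:inj}. Let $\cA'$ consist of the matrices with columns in $\mathcal X$, and let $\cB'$ consist of those with rows in $\mathcal Y$. Since $\cK\subseteq\mathcal W$, the map $f$ is injective on $\cA'$ and $g$ is injective on $\cB'$.

\textit{Choosing two rank-one matrices.} Fix a rank-one $A_0\in\cA'$, and consider the finite-dimensional space $\mathcal F=f(\cA')/f(A_0)\subseteq\mathbb F$. For $h\in\mathcal F\setminus\Bbbk$, the valuation $-\deg$ of $\Bbbk(h)$ extends to $\mathbb F$ by Chevalley's extension theorem~\cite[Section~3.1]{ep}. This gives a valuation that is trivial on $\Bbbk$ and negative at $h$. The elements of nonnegative valuation form a $\Bbbk$-subspace. Repeating this at most $\dim\mathcal F$ times, we find valuations $\val_1,\dots,\val_q$, all trivial on $\Bbbk$, such that
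\begin{equation}\label{eq:const}
h\in\mathcal F\ \text{ and }\ \val_i(h)\ge0\text{ for all }i\quad\Longrightarrow\quad h\in\Bbbk .
\end{equation}
For each $i$, the function $\val_i(g(B))$ attains a minimum on $\cB'$, namely its minimum over a basis. It exceeds this minimum only on a proper subspace. Finitely many proper subspaces cannot cover the rank-one matrices in $\cB'$. Indeed, a nonzero linear form on $\cB'$ is a nonzero polynomial in the two factors of a rank-one matrix, and $\Bbbk$ is infinite. So there is a rank-one $B_0\in\cB'$ that attains all $q$ minima.

\textit{Counting dimensions.} The space $\mathcal T=\cA'\otimes B_0+A_0\otimes\cB'$ has dimension $p(\Dr+\Dc)-1$. We claim that $\phi$ is injective on it. Suppose that $\phi(A\otimes B_0-A_0\otimes B)=0$ with $A\in\cA'$ and $B\in\cB'$. Then
\[
h=\frac{f(A)}{f(A_0)}=\frac{g(B)}{g(B_0)}
\]
lies in $\mathcal F$, and $\val_i(h)\ge0$ for all $i$ by the choice of $B_0$. By~\eqref{eq:const}, $h\in\Bbbk$. Injectivity of $f$ and $g$ gives $A=hA_0$ and $B=hB_0$, so the tensor is zero.

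Let $x\in\mathcal X$ span the columns of $A_0$, and let $y\in\mathcal Y$ span the rows of $B_0$. Then $\tau(\mathcal T)$ lies in $\mathcal Xy^T+x\mathcal Y^T$, which has dimension $\Dr+\Dc-1$. Therefore
\[
\varrho\ge\dim(\mathcal T\cap\ker\tau)\ge(p-1)(\Dr+\Dc).
\]
Together with~\eqref{eq:Krho}, this shows that $\cK$ satisfies~\eqref{eq:strag}, a contradiction. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{lee} K. Lee, M. Lam, R. Pedarsani, D. Papailiopoulos, and K. Ramchandran, ``Speeding up distributed machine learning using codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{poly} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Polynomial codes: An optimal design for high-dimensional coded matrix multiplication,'' in \emph{Proc. NeurIPS}, 2017.
\bibitem{matdot} S. Dutta, M. Fahim, F. Haddadpour, H. Jeong, V. Cadambe, and P. Grover, ``On the optimal recovery threshold of coded matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
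\bibitem{entangled} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{codedsketch} T. Jahani-Nezhad and M. A. Maddah-Ali, ``CodedSketch: A coding scheme for distributed computation of approximated matrix multiplication,'' arXiv:1812.10460.
\bibitem{pagh} R. Pagh, ``Compressed matrix multiplication,'' \emph{ACM Trans. Comput. Theory}, vol.~5, 2013.
\bibitem{oversketch} V. Gupta, S. Wang, T. Courtade, and K. Ramchandran, ``OverSketch: Approximate matrix multiplication for the cloud,'' arXiv:1811.02653.
\bibitem{jeong} H. Jeong, A. Devulapalli, V. R. Cadambe, and F. P. Calmon, ``$\epsilon$-approximate coded matrix multiplication is nearly twice as efficient as exact multiplication,'' arXiv:2105.01973.
\bibitem{uw} Y. Uffenheimer and O. Weinstein, ``Improved sparse recovery for approximate matrix multiplication,'' arXiv:2602.04386.
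\bibitem{abfk} A. Abboud, K. Bringmann, N. Fischer, and M. K\"unnemann, ``The time complexity of fully sparse matrix multiplication,'' in \emph{Proc. SODA}, 2024.
\bibitem{bfn} K. Bringmann, N. Fischer, and V. Nakos, ``Robustifying sparse matrix multiplication,'' arXiv:2607.01427.
\bibitem{smolyak} S. A. Smolyak, ``Quadrature and interpolation formulas for tensor products of certain classes of functions,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~148, 1963.
\bibitem{gsz} M. Griebel, M. Schneider, and C. Zenger, ``A combination technique for the solution of sparse grid problems,'' in \emph{Iterative Methods in Linear Algebra}, 1992.
\bibitem{mimc} A.-L. Haji-Ali, F. Nobile, and R. Tempone, ``Multi-index Monte Carlo: When sparsity meets sampling,'' \emph{Numer. Math.}, vol.~132, 2016.
\bibitem{minton} G. T. Minton and E. Price, ``Improved concentration bounds for Count-Sketch,'' arXiv:1207.5200.
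\bibitem{lnw} Y. Li, V. Nakos, and D. P. Woodruff, ``On low-risk heavy hitters and sparse recovery schemes,'' arXiv:1709.02919.
\bibitem{mz} D. Mirandola and G. Z\'emor, ``Critical pairs for the product Singleton bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{lr} G. Lotti and F. Romani, ``On the asymptotic complexity of rectangular matrix multiplication,'' \emph{Theoret. Comput. Sci.}, vol.~23, 1983.
\bibitem{openai} OpenAI, ``An upper bound of 9/4 for the matrix multiplication exponent,'' preprint, Oct. 2026.
\bibitem{uznanski} P. Uzna\'nski, ``Rectangular matrix multiplication from polynomial products,'' arXiv:2610.10494.
\bibitem{im} P. Indyk and A. McGregor, ``Declaring independence via the sketching of sketches,'' in \emph{Proc. SODA}, 2008.
\bibitem{ep} A. J. Engler and A. Prestel, \emph{Valued Fields}. Springer, 2005.
\end{thebibliography}
\end{document}
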